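\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UM}{{\mathrm{U}(\mathcal{M})}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cS}{\mathrm{S}^{\square}}
\newcommand{\sS}{\mathrm{S}^{\triangle}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\cobar}{\mathbf{\Omega}}
\newcommand{\ccobar}{\mathbf{\Omega}^{\square}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\0}{\mathbf{0}}
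\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}

\title[The cobar construction as a quotient]{Adams' cobar construction as a quotient of a free monoidal $E_\infty$-coalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Medina-Mardones and Rivera showed that Adams' map, from the cobar construction on the singular chains of a pointed space to the cubical chains on its loop space, is a quasi-isomorphism of monoidal $E_\infty$-coalgebras. We give a shorter proof. The cobar construction is the quotient of a free monoidal $E_\infty$-coalgebra by relations that equate coalgebra morphisms. It therefore inherits the structure, and Adams' map preserves it because it does so on generators. We also prove the quasi-isomorphism directly, for any fundamental group and without using the simply connected case.
\end{abstract}

\maketitle
\tableofcontents

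\section{Introduction}

The diagonal of a space makes its singular chains an $E_\infty$-coalgebra. This structure remembers a great deal: by a theorem of Mandell \cite{Man}, its dual distinguishes nilpotent homotopy types of finite type. The cubical chains $\cS(\Omega_x\fX)$ on a based loop space also carry a product, given by concatenation. Adams \cite{Ad} modeled this product by the cobar construction on the simplicial chains of $\fX$, through a map of algebras
\[
\theta\colon \cobar\sS(\fX,x)\to\cS(\Omega_x\fX).
\]
Baues \cite{Ba98} gave the model a coproduct respected by $\theta$. Medina-Mardones and Rivera \cite{MR} extended this coproduct to an action of the $E_\infty$-operad $\UM$ of \cite{Me}.

The purpose of this paper is to give a simpler proof of their two theorems. In the first, $\mathsf{sSet}^0$ is the category of reduced simplicial sets and $\ccobar$ is the cubical cobar construction.

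\begin{maintheorem}\label{t:A}
Cubical chains with the Serre diagonal lift to monoidal $\UM$-coalgebras, and the diagram
\[
\begin{tikzcd}[row sep=small, column sep=large]
& \Mon_{\mathsf{coAlg}_{\UM}} \arrow[d] \\
\Mon_{\mathsf{cSet}} \arrow[ru, "\N"] \arrow[r, "\N"'] & \Mon_{\mathsf{coAlg}} \arrow[d] \\
\mathsf{sSet}^0 \arrow[r, "\cobar\N"'] \arrow[u, "\ccobar"] & \Mon_{\mathsf{Ch}},
\end{tikzcd}
\]
whose right column forgets structure, commutes up to natural isomorphism.
\end{maintheorem}

\begin{maintheorem}\label{t:B}
Adams' map $\theta$ is a quasi-isomorphism of monoidal $\UM$-coalgebras for every pointed space $(\fX,x)$.
\end{maintheorem}

The argument is as follows. As a differential graded algebra, the cobar construction is generated by the chains on one $(n-1)$-cube for each $n$-simplex. Each of its relations says that two morphisms of $\UM$-coalgebras are equal. A quotient by such relations is again a monoidal $\UM$-coalgebra, and a multiplicative map out of it is a morphism as soon as it is one on the generating cubes. Adams' map sends these to singular cubes, which are morphisms by definition. This takes Sections~\ref{s:model} and~\ref{s:einfty}, and replaces all that is proved in \cite{MR}. Necklaces, necklical sets and the functor from necklaces to cubes play no part, and the monoidal structure on $\UM$-coalgebras comes from a one-line identity.

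That $\theta$ is a quasi-isomorphism is quoted in \cite{MR} from \cite{Ad,RZ}. A reader who accepts this input may stop after Section~\ref{s:einfty}. In Section~\ref{s:adams} we prove it from textbook homotopy theory.

One point in the statement needs care. With Moore loops and normalized chains, the customary formula for $\theta$ must be adjusted on degenerate simplices (\S\ref{ss:map}). We prove compatibility with the $E_\infty$-structures for every way of doing so. In Section~\ref{s:adams} we construct one such map explicitly, and it is for this map that we prove the quasi-isomorphism.

\subsection*{Related work}

The theorems, the diagonal of $\M$ and the $E_\infty$-structures considered here are those of \cite{MR}; the structure on cubical chains originates in \cite{KM}. A dual result for the bar construction is due to Fresse \cite{Fre}.

The cubes in the cobar construction go back to Adams and Baues \cite{Ad,Ba80}. They are assembled into a cubical monoid in \cite{KS,RZ,Fra}, and our change of generators appears in \cite{HT,RZ}. The idea closest to ours is that Baues' construction makes sense for an interval object in any cocomplete monoidal category, as explained by G\'alvez-Carrillo, Kaufmann and Tonks \cite{GKT}. In effect we apply it to the interval in $\UM$-coalgebras, using only a presentation.

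Without simple connectivity, the cobar construction was identified with loop space chains by Rivera and Zeinalian \cite{RZ} and by Rivera \cite{Ri}, using the homotopy coherent nerve. Rivera and Wang \cite{RW} gave an elementary reduction to Adams' theorem through the universal cover. Section~\ref{s:adams} instead follows Adams' original comparison with the path fibration, in the form of Brown's twisted tensor product \cite{Br,KS}. A grading by the fundamental group takes the place of simple connectivity.

\section{Conventions and preliminaries}

\subsection{Coalgebras and monoids}

Chain complexes are taken over a commutative unital ring $\Bbbk$, with the Koszul sign rule. We write $\Mon_{\mathsf C}$ for the monoids in a monoidal category $\mathsf C$. Monoids in chain complexes are called \emph{dg algebras}, and monoids in a category of coalgebras are called \emph{monoidal coalgebras}.

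\subsection{Simplicial theory}

Throughout, $X$ is a reduced simplicial set with vertex $*$, and $\N(X)$ is its coalgebra of normalized chains with the Alexander--Whitney diagonal. For $\sigma\in X_n$ we write $\sigma_S$ for the face with vertex set $S$, and $\sigma_{i,j}$ for the face with vertices $i,\dots,j$.

The singular simplices of $\fX$ having all vertices at $x$ form a reduced simplicial set $\Sing(\fX,x)$, with chains $\sS(\fX,x)$. The evaluation map $|\Sing(\fX,x)|\to\fX$ is a weak equivalence onto the path component of $x$.

\subsection{Cubical theory}\label{ss:cubical}

Let $I=[0,1]$. An \emph{operator} is a map $I^m\to I^n$ obtained by products and composition from identities, the endpoints $\delta_0,\delta_1\colon I^0\to I$, the projection $\varepsilon\colon I\to I^0$ and the connection $\gamma=\max\colon I^2\to I$. Cubical sets are presheaves on the category of operators. The operators $\delta^i_0$ and $\delta^i_1$ insert $0$ and $1$ as the $i$-th coordinate. For $n\geq1$ we define $\gamma^j\colon I^n\to I^{n-1}$ to omit $t_1$ if $j=0$, to omit $t_n$ if $j=n$, and to replace $t_j,t_{j+1}$ by their maximum if $0<j<n$.

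Let $J$ be the cellular chain complex of $I$, with basis $\0,\1,\e$, oriented so that $\partial\e=\0-\1$. Operators act on the tensor powers of $J$. The projection gives the augmentation $\varepsilon$, and
\begin{equation}\label{e:gamma}
\gamma(\0\ot a)=\gamma(a\ot\0)=a,\qquad
\gamma(\1\ot a)=\gamma(a\ot\1)=\varepsilon(a)\1,\qquad
\gamma(\e\ot\e)=0.
\end{equation}
We call $\e^{\ot n}$ the \emph{top cell} of $J^{\ot n}$.

The chain complex $\N(Y)$ of a cubical set $Y$ is generated by one chain map $y_*\colon J^{\ot n}\to\N(Y)$ for each $y\in Y_n$, subject to $(yf)_*=y_*f$ for all operators $f$. Equivalently, it is the free module on the cubes, modulo those that factor through a projection or a connection, with
\[
\partial y=\sum_i(-1)^i(y\delta^i_1-y\delta^i_0).
\]
For the singular cubes of a space we write $\cS$. This complex computes singular homology, because dividing out connections does not change homology; see \cite{BGJW} and \cite[\S3]{CKT}.

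A \emph{cubical monoid} is a cubical set with an associative unital product $Y_m\times Y_n\to Y_{m+n}$ such that $yf\cdot zg=(y\cdot z)(f\times g)$. The singular cubes of a topological monoid form one. So do the \emph{cubes of a dg algebra} $R$, meaning the chain maps $J^{\ot n}\to R$. If $Y$ is a cubical monoid, then $\N(Y)$ is a dg algebra with $y_*\cdot z_*=(y\cdot z)_*$. By construction, a map of dg algebras $\N(Y)\to R$ is the same as a map of cubical monoids from $Y$ to the cubes of $R$.

\section{Adams' model of the based loop space}\label{s:model}

In this section we present the cobar construction by generators and relations, and express Adams' map in these terms.

\subsection{The cobar construction}

The cobar construction $A=\cobar\N(X)$ is the free graded algebra on elements $[\sigma]$ of degree $n-1$, one for each nondegenerate $\sigma\in X_n$ with $n\geq1$. Setting $[\sigma]=0$ for all other simplices, its differential is
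\[
\partial[\sigma]=-[\partial\sigma]+\sum_{0<i<n}(-1)^i[\sigma_{0,i}][\sigma_{i,n}].
\]
Put $\gen\sigma=[\sigma]+1$ if $n=1$ and $\gen\sigma=[\sigma]$ if $n>1$. The $\gen\sigma$ with $\sigma$ nondegenerate are again free generators. The degenerate edge gives $1$, and the other degenerate simplices give $0$. The two outer faces in $[\partial\sigma]$ are absorbed by the products, and for every $\sigma$ we get
\begin{equation}\label{e:d}
\partial\gen\sigma=\sum_{0<i<n}(-1)^i\big(\gen{\sigma_{0,i}}\gen{\sigma_{i,n}}-\gen{d_i\sigma}\big).
\end{equation}

\subsection{Generators and relations}

An \emph{$X$-system} in a cubical monoid is a family of $(n-1)$-cubes $u_\sigma$, indexed by all $\sigma\in X_n$ with $n\geq1$, such that
\begin{align}
u_\sigma\delta^i_0&=u_{d_i\sigma}, & u_\sigma\delta^i_1&=u_{\sigma_{0,i}}\cdot u_{\sigma_{i,n}} && (0<i<n),\tag{F}\label{F}\\
u_{s_0*}&=1, & u_{s_j\sigma}&=u_\sigma\gamma^j && (0\leq j\leq n).\tag{D}\label{D}
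\end{align}
A system in a dg algebra or a topological monoid means a system in its cubes. Every basis element of $J^{\ot(n-1)}$ other than the top cell lies in a face. By induction on $n$, a family of linear maps satisfying \eqref{F} is therefore \emph{determined by its values on top cells}.

\begin{proposition}\label{p:universal}
There is an $X$-system $c$ in $A$ such that $c_\sigma$ sends the top cell to $\gen\sigma$. For every $X$-system $u$ in a dg algebra $R$ there is a unique map of dg algebras $f\colon A\to R$ with $fc_\sigma=u_\sigma$ for all $\sigma$.
\end{proposition}

\begin{proof}
Read a basis element of $J^{\ot(n-1)}$ as a labeling of the vertices $1,\dots,n-1$ of $\sigma$ by $\0$, $\1$ or $\e$, and label the two end vertices by $\1$. Delete the vertices labeled $\0$, and cut what remains at those labeled $\1$. If $\tau_1,\dots,\tau_k$ are the resulting faces, let $c_\sigma$ take the value $\gen{\tau_1}\cdots\gen{\tau_k}$. Then \eqref{F} holds by construction. By induction on $n$, it shows that $c_\sigma$ commutes with $\partial$ on faces. On the top cell this is \eqref{e:d}.

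For \eqref{D}, consider the labels of the two copies of the vertex $j$ in $s_j\sigma$. If one is $\0$, that copy is deleted and the other keeps its label. If both are $\1$, the piece between them is the degenerate edge, which contributes $1$. In the remaining cases some piece is degenerate of dimension at least $2$, and contributes $0$. This is the rule \eqref{e:gamma}, with one label fixed to be $\1$ when $j=0$ or $j=n$.

Given $u$, we must define the map of graded algebras $f$ by $f\gen\sigma=u_\sigma(\e^{\ot(n-1)})$ for nondegenerate $\sigma$. By \eqref{D} this formula also holds for degenerate $\sigma$, since $\gamma^j$ kills the top cell. So $fc_\sigma$ and $u_\sigma$ agree on top cells, and are equal. As $c_\sigma$ and $u_\sigma$ are chain maps, $f$ commutes with $\partial$ on the generators.
\end{proof}

In other words, consider the tensor algebra
\begin{equation}\label{e:free}
F=T\Big(\bigoplus_{n\geq1}\ \bigoplus_{\sigma\in X_n}J^{\ot(n-1)}\Big),
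\end{equation}
and let $\iota_\sigma$ be the inclusion of the summand indexed by $\sigma$. Then \emph{$A$ is the quotient of $F$ by the relations \eqref{F} and \eqref{D} among the $\iota_\sigma$}, since the two have the same universal property.

\subsection{Cubical cobar construction}

Let $\ccobar X$ be the cubical monoid generated by cubes $w_\sigma$ subject to \eqref{F} and \eqref{D}. Maps of dg algebras $\N(\ccobar X)\to R$ are $X$-systems in $R$, by \S\ref{ss:cubical}. Proposition~\ref{p:universal} thus gives a natural isomorphism of dg algebras
\begin{equation}\label{e:iso}
\psi\colon A\xrightarrow{\ \cong\ }\N(\ccobar X),\qquad \psi c_\sigma=(w_\sigma)_*.
\end{equation}

\begin{remark*}
This is the cubical monoid of \cite[\S3.7]{MR}, which is defined there as a colimit of cubes over the necklaces in $X$. Indeed, a monoid map out of that colimit is given by its values on the necklaces with one bead, and compatibility with the four kinds of generating morphisms of necklaces is exactly the four relations in \eqref{F} and \eqref{D}.
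\end{remark*}

\subsection{Adams' map}\label{ss:map}

Let $X=\Sing(\fX,x)$, and let $\Omega_x\fX$ be the monoid of Moore loops. By an \emph{Adams map} we mean a map of dg algebras
\[
\theta\colon A\to\cS(\Omega_x\fX),\qquad \theta\gen\sigma=\theta_\sigma,
\]
where the $\theta_\sigma\colon I^{n-1}\to\Omega_x\fX$ are singular cubes satisfying \eqref{F}. Comparing values on top cells, we see that
\begin{equation}\label{e:theta}
\theta c_\sigma=(\theta_\sigma)_*.
\end{equation}
By Proposition~\ref{p:universal}, every $X$-system in $\Omega_x\fX$ gives an Adams map.

\begin{remark*}
The customary choice is $\theta_\sigma(t)=\sigma\circ\theta_n(t)$, where $\theta_n$ is a cube of paths from the first to the last vertex of the $n$-simplex \cite[\S3.3]{MR}. It satisfies \eqref{F}, but taken literally it does not pass to normalized chains. The constant edge has $\gen\sigma=1$, while $\sigma\circ\theta_1$ is a constant loop of positive duration. In \S\ref{ss:choice} we repair this by letting the speed of the paths depend on $\sigma$. The result is natural in $\fX$ only up to reparametrization. This cannot be avoided, since strict naturality for the map from $\fX$ to a point would give every edge duration $0$.
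\end{remark*}

\section{Monoidal \texorpdfstring{$E_\infty$}{E-infinity}-structures}\label{s:einfty}

In this section we show that the presentation of $A$ is a presentation in monoidal $\UM$-coalgebras, and draw the consequences.

\subsection{The prop \texorpdfstring{$\M$}{M}}

The dg prop $\M$ is generated by a coassociative coproduct $\Delta$ with counit $\varepsilon$, both cycles of degree $0$, and by an operation $h$ of degree $1$ with two inputs and one output. These satisfy
\[
\varepsilon h=0,\qquad \partial h=q-p,\qquad\text{where } p=\id\ot\varepsilon \text{ and } q=\varepsilon\ot\id.
\]
The product written $a\ast b$ in \cite{MR} is $(-1)^{|a|}h(a\ot b)$. The operations with one input form the operad $\UM$. It is an $E_\infty$-operad \cite{Me,MR}, a fact we use only to justify the terminology. From now on, \emph{morphism} means morphism of $\UM$-coalgebras.

\subsection{Monoidal structure}

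Write $\boxtimes$ for the aritywise tensor product of props.

\begin{lemma}\label{l:hopf}
There is a coassociative and counital map of dg props $D\colon\M\to\M\boxtimes\M$ with
\[
D\Delta=\Delta\boxtimes\Delta,\qquad D\varepsilon=\varepsilon\boxtimes\varepsilon,\qquad Dh=p\boxtimes h+h\boxtimes q.
\]
\end{lemma}

\begin{proof}
The relations between $\Delta$ and $\varepsilon$ hold in each factor. The relation $\varepsilon h=0$ is preserved because each term of $Dh$ has a factor $h$. For the differential,
\[
\partial Dh=p\boxtimes(q-p)+(q-p)\boxtimes q=q\boxtimes q-p\boxtimes p=D\partial h.
\]
Both iterates of $D$ send $h$ to $p\boxtimes p\boxtimes h+p\boxtimes h\boxtimes q+h\boxtimes q\boxtimes q$. The counit is the action on $\Bbbk$ in which $h=0$.
\end{proof}

Letting each operation act on a tensor product through $D$, we make both $\M$-bialgebras and $\UM$-coalgebras into monoidal categories. Direct sums of $\UM$-coalgebras are $\UM$-coalgebras, so the tensor algebra on a $\UM$-coalgebra is a monoidal $\UM$-coalgebra.

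\begin{lemma}\label{l:quotient}
Let $C$ and $C'$ be $\UM$-coalgebras.
\begin{enumerate}
\item Let $k_\alpha\colon C_\alpha\to C$ be morphisms whose images span $C$. A chain map $f\colon C\to C'$ is a morphism if every $fk_\alpha$ is.
\item Let $f_\alpha,g_\alpha\colon C_\alpha\to C$ be morphisms. The quotient of $C$ by the images of the $f_\alpha-g_\alpha$ has a unique structure making the projection a morphism.
\item If $C$ is monoidal, the same holds for the quotient by the two-sided ideal that these images generate, and this quotient is monoidal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be an operation with $r$ outputs. For (1) we have $\mu fk_\alpha=(fk_\alpha)^{\ot r}\mu=f^{\ot r}\mu k_\alpha$. For (2), the projection $\pr$ satisfies
\[
\pr^{\ot r}\mu f_\alpha=(\pr f_\alpha)^{\ot r}\mu=(\pr\, g_\alpha)^{\ot r}\mu=\pr^{\ot r}\mu g_\alpha,
\]
so $\mu$ descends to the quotient. For (3), apply (2) to the morphisms $\id\cdot f_\alpha\cdot\id$ and $\id\cdot g_\alpha\cdot\id$ from $C\ot C_\alpha\ot C$ to $C$. The product of the quotient is a morphism by (1), applied to $\pr\ot\pr$, and its unit is a composite of morphisms.
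\end{proof}

\subsection{\texorpdfstring{$E_\infty$}{E-infinity}-structure on cubical chains}\label{ss:cubes}

The complex $J$ is an $\M$-bialgebra with
\[
\Delta\0=\0\ot\0,\quad \Delta\1=\1\ot\1,\quad \Delta\e=\0\ot\e+\e\ot\1,\quad
h(\1\ot\0)=\e=-h(\0\ot\1),
\]
and with $h=0$ on the other basis elements. Hence so is $J^{\ot n}$. Its coproduct is the Serre diagonal, and $h$ acts by $\sum_i p^{\boxtimes(i-1)}\boxtimes h\boxtimes q^{\boxtimes(n-i)}$. This is the formula of \cite[\S4.5]{MR}, where the chain $[0,1]$ is our $-\e$.

\begin{lemma}\label{l:operators}
Every operator induces a map of $\M$-bialgebras.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:hopf} it suffices to treat $\delta_0$, $\delta_1$, $\varepsilon$ and $\gamma$, and the first three are immediate. On each edge of the square, $\gamma$ is the identity or $\delta_1\varepsilon$, so there it preserves $\varepsilon$ and $\Delta$. Each of the four terms of $\Delta(\e\ot\e)$ has a factor $\e\ot\e$, $\e\ot\1$ or $\1\ot\e$, and so is killed by $\gamma\ot\gamma$. Finally, $\gamma h$ and $h(\gamma\ot\gamma)$ vanish in positive degrees because $J$ is zero above degree $1$. In degree $0$ their values have the same boundary, and $\partial$ is injective on $J_1$.
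\end{proof}

By Lemmas~\ref{l:quotient}(2) and~\ref{l:operators}, the chains $\N(Y)$ of a cubical set have a unique $\UM$-coalgebra structure making every $y_*$ a morphism. This is the structure used in \cite{MR}, and it extends the Serre diagonal. By Lemma~\ref{l:quotient}(1) it is natural in $Y$. If $Y$ is a cubical monoid, the same lemma and the identity $y_*\cdot z_*=(y\cdot z)_*$ show that $\N(Y)$ is a monoidal $\UM$-coalgebra.

\subsection{A monoidal \texorpdfstring{$E_\infty$}{E-infinity}-structure on the cobar construction}

\begin{theorem}\label{t:main}
The dg algebra $A=\cobar\N(X)$ has a unique structure of monoidal $\UM$-coalgebra for which every $c_\sigma$ is a morphism. If $R$ is a monoidal $\UM$-coalgebra, a map of dg algebras $f\colon A\to R$ is a morphism provided that every $fc_\sigma$ is.
\end{theorem}

\begin{proof}
The tensor algebra $F$ of \eqref{e:free} is a monoidal $\UM$-coalgebra, and the $\iota_\sigma$ are morphisms. Both sides of each relation in \eqref{F} and \eqref{D} are built from the $\iota_\sigma$, operators, the product and the unit, so they are morphisms. Lemma~\ref{l:quotient}(3) gives the structure on $A$.

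The products $c_{\sigma_1}\cdots c_{\sigma_k}$, for $k\geq0$, are morphisms whose images span $A$. Their composites with $f$ are the products $(fc_{\sigma_1})\cdots(fc_{\sigma_k})$, so the second claim follows from Lemma~\ref{l:quotient}(1). Taking $f=\id$ gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The lift was constructed in \S\ref{ss:cubes}, and the natural isomorphism is \eqref{e:iso}.
\end{proof}

By Theorem~\ref{t:main}, the isomorphism \eqref{e:iso} is a morphism. So the structure on $A$ is natural in $X$, and it coincides with the one that \cite{MR} transports from $\N(\ccobar X)$.

\begin{proof}[Proof of Theorem~\ref{t:B}]
By \eqref{e:theta} and Theorem~\ref{t:main}, every Adams map is a morphism of monoidal $\UM$-coalgebras. The quasi-isomorphism is Theorem~\ref{t:qiso} below.
\end{proof}

\section{Adams' theorem}\label{s:adams}

In this section we supply the classical input: we construct an Adams map and show that it is a quasi-isomorphism. We put $X=\Sing(\fX,x)$, $C=\N(X)$, $G=\Omega_x\fX$ and $B=\cS(G)$.

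\subsection{An explicit choice}\label{ss:choice}

Realize the $n$-simplex as
\[
\triangle^n=\{1=y_0\geq y_1\geq\dots\geq y_n\geq y_{n+1}=0\}\subset\mathbb R^n.
\]
The vertex $v_i$ consists of $i$ ones followed by zeros, and the barycentric coordinates are $b_i=y_i-y_{i+1}$. The coface $\partial^i$ repeats $y_i$, and the codegeneracy $\xi^j$ omits $y_{j+1}$. These maps commute with the coordinatewise maximum $\vee$.

We first choose the speed at which a singular simplex traverses a path.

\begin{lemma}\label{l:speed}
To each $\sigma\in X_n$ and each piecewise affine path $\rho$ in $\triangle^n$ one can assign a Moore path $\sigma\{\rho\}$, a reparametrization of $\sigma\circ\rho$, so that:
\begin{enumerate}
\item concatenation is preserved, and constant paths $\rho$ get duration $0$;
\item $(\sigma\circ f)\{\rho\}=\sigma\{f\circ\rho\}$ for every simplicial operator $f$;
\item for affine $\rho$, the path $\sigma\{\rho\}$ is a continuous function of the endpoints of $\rho$.
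\end{enumerate}
\end{lemma}

\begin{proof}
Give the real normalized chains of $X$ the inner product in which the nondegenerate simplices are orthonormal. Define a polynomial map
\[
\phi_\sigma\colon\triangle^n\to\N(X;\mathbb R),\qquad
\phi_\sigma=\sum_{\emptyset\neq S\subseteq\{0,\dots,n\}}\Big(\prod_{i\in S}b_i\Big)\sigma_S.
\]
Since $b_j\circ f=\sum_{f(i)=j}b_i$ and degenerate simplices vanish, expanding the products gives $\phi_{\sigma\circ f}=\phi_\sigma\circ f$.

If $\phi_\sigma$ is constant on a segment, then so is $\sigma$. To see this, pass to the smallest face containing the segment, and write that face as a degeneracy of a nondegenerate simplex. We may thus assume that $\sigma$ is nondegenerate and that the segment meets the interior. The coefficient of $\sigma$ in $\phi_\sigma$ is $b_0\cdots b_n$. If a product of affine functions is a nonzero constant, each factor is constant, so the segment is a point.

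Let $\ell(s)$ be the length of $\phi_\sigma\circ\rho$ up to time $s$. By the last paragraph $\sigma\circ\rho$ is constant on the fibers of $\ell$, so we can define $\sigma\{\rho\}$ by $\sigma\{\rho\}\circ\ell=\sigma\circ\rho$. Properties (1) and (2) follow. For the segment from $y$ to $y'$, parametrized by $s\in I$, the length $\ell$ is continuous in $(y,y',s)$. The map $(y,y',s)\mapsto(y,y',\ell)$ has compact domain, so it is a quotient map onto its image. This gives (3).
\end{proof}

For $t=(t_0,\dots,t_{n-1})\in I^n$ put $t_n=1$, and define $a(t)\in\triangle^n$ by
\[
a(t)_k=1-\max(t_0,\dots,t_{k-1}).
\]
Let $L_n(t)$ be the path that starts at $a(t)$ and runs through stages $i=1,\dots,n$ as follows. If stage $i$ begins at the point $P$, it is
\[
r\longmapsto P\vee rv_i,\qquad 0\leq r\leq t_i.
\]
The path ends at $v_n$, and it starts at $v_0$ if $t_0=1$. Stage $i$ is affine between the times $\min(t_i,P_k)$, which are ordered by $k$. So $L_n(t)$ consists of a fixed number of segments whose endpoints are continuous in $t$, and $\sigma\{L_n(t)\}$ is continuous in $t$.

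\begin{lemma}\label{l:paths}
The following hold up to pauses, for $0\leq i<n$ and $0\leq j\leq n$.
\begin{enumerate}
\item If $t_i=0$, then $L_n(t)=\partial^iL_{n-1}(t_0,\dots,\widehat{t_i},\dots,t_{n-1})$.
\item If $t_i=1$, then $L_n(t)$ is $L_i(t_0,\dots,t_{i-1})$ in the face $v_0,\dots,v_i$, followed by $L_{n-i}(1,t_{i+1},\dots,t_{n-1})$ in the face $v_i,\dots,v_n$.
\item $\xi^jL_{n+1}(t)=L_n(t')$, where $t'$ is obtained by replacing $t_j,t_{j+1}$ by their maximum. For $j=n$ this means omitting $t_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the starting points agree by the formula for $a$, and we compare stages.

In (1) with $i>0$, stage $i$ has duration $0$. With $i=0$, the path starts with $y_1=1$, so stage $1$ is a pause. The other stages correspond under $\partial^i$.

In (2), we have $a(t)_k=0$ for $k>i$. So the first $i$ stages lie in the front face and end at $v_i$, and the others lie in the face $y_1=\dots=y_i=1$.

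In (3) with $j>0$, the images of stages $j$ and $j+1$ are $P\vee rv_j$ for $r\leq t_j$, and then $P\vee\max(t_j,r)v_j$ for $r\leq t_{j+1}$. Up to a pause, this is one stage of duration $\max(t_j,t_{j+1})$. With $j=0$, the image of stage $1$ is a pause. The other stages correspond under $\xi^j$.
\end{proof}

By Lemmas~\ref{l:speed} and~\ref{l:paths}, the cubes
\[
\theta_\sigma(t_1,\dots,t_{n-1})=\sigma\{L_n(1,t_1,\dots,t_{n-1})\}
\]
satisfy \eqref{F} and \eqref{D}. From now on $\theta\colon A\to B$ is the resulting Adams map. It makes $B$ a left $A$-module.

\subsection{The path fibration}

For a left dg $A$-module $V$, the twisted tensor product $C\ot_\tau V$ is the module $C\ot V$ with differential
\begin{equation}\label{e:twisted}
\partial(\sigma\ot v)=\sum_{0\leq i<n}(-1)^i\big(d_i\sigma\ot v-\sigma_{0,i}\ot\gen{\sigma_{i,n}}v\big)+(-1)^n\sigma\ot\partial v.
\end{equation}
This is Brown's differential \cite{Br} for the twisting cochain $\tau(\sigma)=[\sigma]$, written in our generators. We filter $C\ot_\tau V$ by the dimension $n$ of $\sigma$.

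\begin{lemma}\label{l:acyclic}
Both $C\ot_\tau A$ and $C\ot_\tau B$ have homology $\Bbbk$, generated by $*\ot1$.
\end{lemma}

\begin{proof}
The component of the differential from $C_{>0}\ot A$ to the subcomplex $*\ot A$ is $\sigma\ot v\mapsto-*\ot[\sigma]v$. It is an isomorphism onto the ideal $\overline A$ generated by the $[\sigma]$. So $C\ot_\tau A$ is the mapping cone of the inclusion $\overline A\to A$, and has homology $A/\overline A=\Bbbk$.

Let $E$ be the space of pairs consisting of a point of $|X|$ and a Moore path from its image in $\fX$ to $x$. It is the homotopy fiber of $|X|\to\fX$, so it is weakly contractible. The projection $E\to|X|$ is a fibration with fiber $G$, and $G$ acts on $E$ from the right. Let $\bar\sigma\colon\triangle^n\to|X|$ be the characteristic map of $\sigma$, and define an $n$-cube in $E$ by
\[
\lambda_\sigma(t)=\big(\bar\sigma(a(t)),\ \sigma\{L_n(t)\}\big).
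\]
By Lemma~\ref{l:paths}, its faces $t_i=0$ and $t_i=1$ are $\lambda_{d_i\sigma}$ and $\lambda_{\sigma_{0,i}}\cdot\theta_{\sigma_{i,n}}$, and it vanishes in $\cS(E)$ if $\sigma$ is degenerate. Comparing with \eqref{e:twisted}, we get a chain map
\[
\Phi\colon C\ot_\tau B\to\cS(E),\qquad \sigma\ot\beta\mapsto\lambda_\sigma\cdot\beta.
\]

Filter $E$ by the preimages $E_n$ of the skeleta of $|X|$. Then $\Phi$ is filtered, and both filtrations are exhaustive. So it suffices to show that $\Phi$ is a quasi-isomorphism on each layer. For $n=0$ it is the identity of $B$. For $n>0$, let $(E_\sigma,\dot E_\sigma)$ be the pullback of $E$ to $(\triangle^n,\partial\triangle^n)$ along $\bar\sigma$. As for any fibration over a CW complex, excision gives
\[
H_*(E_n,E_{n-1})\cong\bigoplus_\sigma H_*(E_\sigma,\dot E_\sigma),
\]
with the sum over the nondegenerate $n$-simplices \cite[proof of Theorem~5.3]{Hat}. On the summand of $\sigma$, the map $\Phi$ is the cross product with the fundamental class of $(I^n,\partial I^n)$, which is a homology isomorphism, followed by the map induced by
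\[
(I^n,\partial I^n)\times G\to(E_\sigma,\dot E_\sigma),\qquad
(t,g)\mapsto\big(a(t),\ \sigma\{L_n(t)\}\cdot g\big).
\]
This is a map of fibrations over $a\colon(I^n,\partial I^n)\to(\triangle^n,\partial\triangle^n)$. On each fiber it is concatenation with a fixed path, which is a homotopy equivalence. The map $a$ has degree $\pm1$, because over the interior of $\triangle^n$ it is a homeomorphism, with inverse $t_{k-1}=1-y_k$. So the map of fibrations is a weak equivalence on both members of the pair, and induces an isomorphism in relative homology.
\end{proof}

\subsection{The comparison}

\begin{theorem}\label{t:qiso}
The map $\theta\colon A\to B$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Let $V$ be the mapping cone of $\theta$, a non-negatively graded left dg $A$-module. Then $C\ot_\tau V$ is the mapping cone of $\id\ot\theta$, so it is acyclic by Lemma~\ref{l:acyclic}.

Let $\pi=\pi_1(\fX,x)$. The algebra $B$ is graded by $\pi=\pi_0G$. So is $A$, if we give $\gen\sigma$ the class of the edge from the first to the last vertex of $\sigma$. The differential \eqref{e:d} and the map $\theta$ preserve this grading, so $V=\bigoplus_{g\in\pi}V_g$ as a complex. For a $2$-simplex, \eqref{e:d} reads $\partial\gen\sigma=\gen{d_1\sigma}-\gen{d_2\sigma}\gen{d_0\sigma}$. Hence multiplication by edges defines an action of $\pi$ on $H_*(V)$, in which $g$ maps $H_*(V_{g'})$ isomorphically onto $H_*(V_{gg'})$. Since $\pi$ permutes the summands freely and transitively, the coinvariants $H_m(V)_\pi$ are isomorphic to each $H_m(V_g)$. In particular they vanish only if $H_m(V)$ does.

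Suppose that $V$ is not acyclic, and let $m$ be the least degree with $H_m(V)\neq0$. The filtration of $C\ot_\tau V$ gives a first quadrant spectral sequence with $E^1_{n,k}=C_n\ot H_k(V)$. For an edge $\sigma$ we have $d^1(\sigma\ot z)=*\ot(z-\gen\sigma z)$, so
\[
E^2_{0,m}=H_m(V)_\pi\neq0.
\]
The rows below $m$ vanish, so this term survives. This contradicts the acyclicity of $C\ot_\tau V$.
\end{proof}

\end{document}
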